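\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\EFXpz}{\mathrm{EFX}^{+}_{0}}

\title{EFX Under Negative-Boolean Valuations:\\A Proof Without Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider indivisible items and agents who either accept or reject each bundle, with the sole restriction that everyone accepts the empty bundle. Shah and Verma recently showed that such \emph{negative-Boolean} instances always have a complete \(\EFXpz\) allocation, and that one can be found in polynomial time. Their proof combines a decomposition of the items into blocks, an analysis of the failure of Hall's condition, and an induction on the agents. We give a shorter proof of the full theorem that needs none of these. A single agent at a time trims her bundle, and then either rotates bundles along a cycle or hands the surplus to an agent she envies. With \(n\) agents, this process stops within \(\binom n2\) rounds.
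\end{abstract}

\section{Introduction}

When indivisible items are divided among agents, some envy may be unavoidable. A standard compromise is \emph{envy-freeness up to any item} (EFX), under which envy must vanish as soon as one item is removed. For nonmonotone preferences one has to decide which removals count, and B\'erczi et al.~\cite{berczi} proposed four ways of doing so. The variant \(\EFXpz\) is suited to chores: an envious agent may drop any of her own items that does not benefit her, even one of zero marginal value, and her envy must then disappear.

A basic test case for this notion is the \emph{negative-Boolean} setting. Here each agent sorts the bundles into acceptable and unacceptable ones, and having nothing to do is always acceptable. No other structure is assumed. B\'erczi et al.\ proved that \(\EFXpz\) allocations exist when the agents are identical, and asked about the general case. Shah and Verma~\cite[Theorem~3]{shahverma} answered the question positively, in the central technical result of their paper.

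The purpose of this note is to give a simpler proof of that theorem. To see the obstacle, consider the obvious repair: an envious agent sheds items for as long as her bundle stays unacceptable, and hands the surplus to an agent she envies. Suppose that there are four items, that agent~1 accepts exactly the subsets of \(\{a,a'\}\), and that agent~2 accepts exactly the subsets of \(\{b,b'\}\). Starting with all the items, agent~1 keeps only \(b\), say. Agent~2 now envies her, keeps only \(a\), and hands two items back, and this continues forever. The remedy here is evident: agent~2 should simply take \(\{b\}\). We show that this remedy, applied along cycles of any length, is the only thing missing.

\subsection*{Our contributions}

\textbf{A one-loop algorithm} (Section~\ref{sec:algorithm}). We add one test to the repair above. If the envied agent can reach the envious agent in the graph recording who accepts whose bundle, then bundles are rotated along the resulting cycle, and the surplus stays with the envious agent.

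\medskip\noindent
\textbf{A short analysis} (Sections~\ref{sec:analysis} and~\ref{sec:proof}). Fairness follows from one invariant, and termination from one potential. Together they give both existence and polynomial running time (Theorem~\ref{thm:main}). The proof is self-contained, and the only graph-theoretic notion it uses is reachability.

\section{Related work}

\paragraph{Negative-Boolean valuations.}
Table~\ref{tab:known} summarizes the earlier results. The closest is that of Shah and Verma~\cite{shahverma}, whose proof is the only previous one we know of. They cut the items into blocks that are minimally unacceptable to a reference agent, and compute a maximum matching between blocks and the other agents. If a block is left over, they use alternating paths to isolate a group of agents who can be served at once, solve the remaining instance by induction, and check that the two allocations fit together.

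Three ingredients below are theirs: deletion-secure bundles, the sufficient condition in Lemma~\ref{lem:secure} (one direction of their Lemma~4, which we reprove), and the item-by-item trimming of a bundle by a distinguished agent. Moving items from an envious agent to an envied one goes back to B\'erczi et al.~\cite{berczi}.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
Agents & Guarantee & Method & Source\\
\midrule
Identical & \(\EFXpz\) & Item transfers & B\'erczi et al.~\cite{berczi}\\
Arbitrary & Envy-free up to one item & Greedy choice of minimal sets & Bhaskar et al.~\cite{bhaskar}\\
Arbitrary & \(\EFXpz\) & Blocks, matching, induction & Shah and Verma~\cite{shahverma}\\
Arbitrary & \(\EFXpz\) & Item transfers and rotations & This note\\
\bottomrule
\end{tabular}
\caption{Existence proofs for negative-Boolean valuations.}
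\label{tab:known}
\end{table}

\paragraph{Matchings and cycles.}
The matching step in~\cite{shahverma} resembles the lone-divider method, which Aigner-Horev and Segal-Halevi~\cite{aigner} formulate in terms of envy-free matchings. Quoting their results would shorten that step, but would leave the matching argument and the recursion in place. We use instead the rotation of bundles along cycles introduced by Lipton et al.~\cite{lipton}. Arcs that record indifference, and sets of agents that no arc leaves, were used by Tao et al.~\cite{tao} for chores with binary marginal costs. Returning trimmed items to a pool is familiar from Chaudhury et al.~\cite{chaudhury}. What is new here is the rule for choosing between a transfer and a rotation, together with its termination argument.

\section{Preliminaries}

There are \(n\) agents, forming the set \(N=\{1,\ldots,n\}\), and a set \(M\) of \(m\) items. Agent \(i\) has a valuation \(v_i:2^M\to\{0,1\}\). She \emph{accepts} a bundle \(S\subseteq M\) if \(v_i(S)=1\), and \emph{rejects} it otherwise. The instance is \emph{negative-Boolean} if \(v_i(\varnothing)=1\) for all \(i\).\footnote{Subtracting one from every value gives the \(\{-1,0\}\)-valued functions of~\cite{berczi}, and affects no comparison.} In the \emph{value-oracle model}, an algorithm obtains any value \(v_i(S)\) with one query. We abbreviate \(S\setminus\{e\}\) to \(S-e\).

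An \emph{allocation} \(A=(A_1,\ldots,A_n)\) consists of pairwise disjoint, possibly empty bundles. It is \emph{complete} if their union is \(M\). Agent \(i\) \emph{envies} agent \(j\) if \(v_i(A_i)<v_i(A_j)\), that is, if she rejects \(A_i\) and accepts \(A_j\).

\begin{definition}[\(\EFXpz\) \cite{berczi}]
An allocation \(A\) is \(\EFXpz\) if the following holds whenever an agent \(i\) envies an agent \(j\). The sets of \emph{tested items}
\[
T_i=\{e\in A_i: v_i(A_i-e)\ge v_i(A_i)\},\qquad
T_j=\{e\in A_j: v_i(A_j-e)< v_i(A_j)\}
\]
are not both empty, and \(v_i(A_i-e)\ge v_i(A_j-e)\) for every \(e\in T_i\cup T_j\).
\end{definition}

A bundle \(S\) is \emph{secure} for agent \(i\) (\emph{deletion-secure} in~\cite{shahverma}) if she accepts \(S\), or accepts \(S-e\) for every \(e\in S\).

\begin{lemma}\label{lem:secure}
In a negative-Boolean instance, an allocation is \(\EFXpz\) if every envious agent holds a bundle that is secure for her.
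\end{lemma}

\begin{proof}
Let \(i\) envy \(j\). Since \(v_i(A_i)=0\), we have \(T_i=A_i\), and this set is nonempty because \(v_i(\varnothing)=1\). If \(e\in T_i\), then \(v_i(A_i-e)=1\) by security. If \(e\in T_j\), then \(v_i(A_j-e)=0\) by the definition of \(T_j\). Either way, \(v_i(A_i-e)\ge v_i(A_j-e)\).
\end{proof}

\section{\texorpdfstring{\(\EFXpz\)}{EFX+0} by Trimming and Rotating}

This section proves the theorem of Shah and Verma in the following form.

\begin{theorem}\label{thm:main}
A complete \(\EFXpz\) allocation exists in every negative-Boolean instance. Algorithm~\ref{alg:main} finds one in at most \(\binom n2\) rounds, and runs in polynomial time in the value-oracle model.
\end{theorem}

The plan is to keep every agent's bundle secure except for that of one \emph{active} agent \(d\), and to stop once \(d\) envies nobody. Each round either replaces one of the other agents' bundles that \(d\) accepts by one that she rejects, or moves the active role to an agent from whom fewer agents can be reached.

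\subsection{The algorithm}
\label{sec:algorithm}

The \emph{acceptance graph} \(G_A\) of an allocation \(A\) is the directed graph on \(N\) with an arc \(i\to k\) whenever \(i\ne k\) and \(i\) accepts \(A_k\). Unlike in the envy graph, an agent who accepts her own bundle may have outgoing arcs. Every agent counts as reachable from herself. To \emph{rotate} a simple cycle of \(G_A\) is to give each agent on it, simultaneously, the bundle of her successor. Below, \(G_A\) always refers to the current bundles, and a \emph{round} is one iteration of the outer loop.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{TrimAndRotate}}
\label{alg:main}
\KwIn{A negative-Boolean instance.}
\KwOut{A complete \(\EFXpz\) allocation.}
\(A\leftarrow(M,\varnothing,\ldots,\varnothing)\) and \(d\leftarrow 1\)\;
\While{\(d\) envies some agent \(j\)}{
  \(P\leftarrow\varnothing\)\;
  \While{\(d\) rejects \(A_d-e\) for some \(e\in A_d\)}{
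    move \(e\) from \(A_d\) to \(P\)\tcp*{trim}
  }
  \eIf{\(d\) is reachable from \(j\) in \(G_A\)}{
    rotate a simple cycle \(d\to j\to\cdots\to d\)\tcp*{rotate}
  }{
    \(d\leftarrow j\)\tcp*{pass}
  }
  \(A_d\leftarrow A_d\cup P\)\;
}
\Return{\(A\)}
\end{algorithm}

The required cycle exists: trimming does not touch \(A_j\), so the arc \(d\to j\) is still present, and it closes any simple path from \(j\) to \(d\).

\subsection{An invariant and a potential}
\label{sec:analysis}

\begin{lemma}\label{lem:invariant}
Initially and after every round, \(A\) is complete and every agent other than \(d\) holds a bundle that is secure for her.
\end{lemma}

\begin{proof}
The claim holds initially, since the empty bundle is secure. When trimming stops, \(A_d\) is secure for \(d\), so at that point all agents hold secure bundles. A rotation preserves this, as each agent on the cycle receives a bundle that she accepts, and a pass changes no bundle. The last step puts all the trimmed items back, and it changes only the bundle of the agent who is then active.
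\end{proof}

Let \(R\) be the set of agents reachable from the active agent in \(G_A\), and let \(s\) be the number of arcs leaving the active agent.

\begin{lemma}\label{lem:potential}
Every round decreases the pair \((|R|,s)\) lexicographically.
\end{lemma}

\begin{proof}
Fix a round, and let \(d\) and \(R\) be as at its start. Trimming affects only arcs that enter \(d\), so it does not change \(R\). Let \(Y\) be the set of agents reachable from \(j\) just after trimming. Then \(Y\subseteq R\), because \(d\to j\) is an arc, and
\begin{equation}\label{eq:closed}
\text{no agent in \(Y\) accepts a bundle held by an agent outside \(Y\).}
\end{equation}
If \(d\in Y\), the round rotates a cycle that lies in \(Y\). Otherwise it passes to \(j\in Y\). In both cases the round ends with the active agent in \(Y\), and no bundle held outside \(Y\) changes after the trimming. Hence \eqref{eq:closed} still holds at the end of the round, and the new reachable set is contained in \(Y\). In particular, \(|R|\) does not increase.

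If the round passes, then \(d\in R\setminus Y\), so \(|R|\) decreases. If it rotates, then \(d\) stays active, and the other agents' bundles are the same as before, up to order, with one exception. The former bundle of \(j\), which \(d\) accepts, has been replaced by the trimmed bundle, which \(d\) rejects. So \(s\) decreases by one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}
At the start of a round the active agent envies someone, so \(1\le s<|R|\le n\). There are \(\binom n2\) such pairs \((|R|,s)\), and by Lemma~\ref{lem:potential} none occurs twice. The algorithm therefore stops after at most \(\binom n2\) rounds. At that point \(d\) envies nobody, and by Lemma~\ref{lem:invariant} the allocation is complete and all other agents hold secure bundles. By Lemma~\ref{lem:secure}, it is \(\EFXpz\).

\medskip\noindent
\textbf{Running time.} In one round, trimming removes at most \(m\) items, and each search for a removable item takes at most \(m\) queries. Testing for envy, building \(G_A\), and searching for a path take \(O(n^2)\) queries and steps. In total, the algorithm makes \(O(n^2(m^2+n^2))\) queries and runs in polynomial time.
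\end{proof}

\begin{example}
Take seven items and three agents, who accept the bundles of size at most \(1\), \(2\), and \(0\), respectively. The bundle sizes start at \((7,0,0)\), with \((|R|,s)=(3,2)\). Agent~1 envies agent~2 and trims her own bundle to two items. Agent~2 accepts these, so the round rotates and ends with sizes \((5,2,0)\) and \((|R|,s)=(2,1)\). Next, agent~1 envies agent~3 and again trims to two items. No arc leaves agent~3, so the round passes to her and ends with sizes \((2,2,3)\). Agent~3 rejects all three bundles, and the algorithm stops.
\end{example}

\section{Discussion}

The two proofs are related. A rotation does the work of an augmenting path, and the set \(Y\) plays the part of the agents that Shah and Verma treat recursively. The saving comes from cutting a bundle only when it is needed and keeping every bundle with an agent throughout. There is then no list of blocks to match, no deficient set to count, and no partial solutions to combine. We do not claim an improvement in running time.

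The argument also shows how little the value of the empty bundle is used. The empty bundle is vacuously secure for any agent, so Lemmas~\ref{lem:invariant} and~\ref{lem:potential} hold for all Boolean valuations. The hypothesis \(v_i(\varnothing)=1\) enters only in Lemma~\ref{lem:secure}, to ensure that some item is tested. It cannot be dropped there: two agents who accept exactly the bundles with at least two of three items have no complete \(\EFXpz\) allocation~\cite{berczi}.

\section*{AI Disclosure}

This note and its proof were produced by an AI system, Claude.

\end{document}
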